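\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf The Cauchy Problem for the Heavenly Equation:}

\vskip 5pt
{\large\bf Global Solutions for Small Analytic Data}

\vskip 5pt
{\large\bf and Nonexistence for Generic Smooth Data}

\bigskip
Claude. Autonomous unpublished manuscript
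\end{center}

\begin{abstract}
We give a rigorous inverse scattering transform for the Lax pair of the second heavenly equation, for small potentials analytic in two of the three space variables. It yields a unique global solution of the Cauchy problem, its $1/t$ decay and its longtime profile. We also prove that analyticity cannot be replaced by any subexponential decay of the Fourier transform. For generic Schwartz or Gevrey data, however small, the analytic eigenfunctions of the formal theory do not exist, and the Cauchy problem has no solution, even locally in time.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for Plebanski's second heavenly equation \cite{Pleb}
\beq\label{heav}
\theta_{tx}-\theta_{zy}+\theta_{xx}\theta_{yy}-\theta_{xy}^2=0,\qquad \theta|_{t=0}=\theta_0(x,y,z),
\eeq
whose real solutions define self-dual Ricci-flat metrics of signature $(2,2)$. The equation is ultrahyperbolic and the hyperplane $t=0$ is characteristic, so even local solvability lies outside the standard theory.

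Manakov and Santini \cite{MS1} introduced an Inverse Scattering Transform (IST) for vector fields and obtained from it a formal solution of (\ref{heav}) for rapidly decreasing data. In \cite{MS2} they derived, again formally, the absence of breaking and the longtime behaviour. Their scheme postulates eigenfunctions analytic in the spectral parameter $\lambda$. Grinevich and Santini \cite{GS} constructed such eigenfunctions for the dispersionless Kadomtsev--Petviashvili (dKP) equation when $|\im\lambda|$ is large. Grinevich, Santini and Wu \cite{GSW} justified the scheme for the Pavlov equation with small, smooth, compactly supported data (see \cite{Wu} for large data); there the spectral problem is a Beltrami equation in the plane. LeBrun and Mason \cite{LM} and Mason \cite{Ma} built global self-dual metrics from holomorphic discs, starting from twistor data and not from Cauchy data. To our knowledge, neither an existence nor a nonexistence theorem has been available for (\ref{heav}) with general localized data.

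We prove both, and the two meet at the analytic class. For small data analytic in $x,y$, we construct the direct and inverse transforms and obtain global existence, uniqueness and the asymptotics predicted in \cite{MS2}. Below the analytic class the formal solution of \cite{MS1} is in general not realized, in contrast with the Pavlov case. The reason is that, for nonreal $\lambda$, the spectral operator is a complex vector field in three variables, of the type studied by Lewy \cite{Lewy} and Nirenberg \cite{Nir}.

Several ideas are borrowed. The spectral data, their evolution and the nonlinear Riemann--Hilbert (RH) problem are those of \cite{MS1}. Constructing the level sets of the eigenfunctions first was done for dKP in \cite{GS}, and factorization in Wiener algebras goes back to Gohberg and Krein \cite{GK}. The negative result uses H\"ormander's peak functions \cite{Ho1} in a Baire argument like that of Jacobowitz and Tr\`eves \cite{JT} for general CR structures. It is also guided by the known links between pseudoconvex fillings, embeddability and closed range \cite{HJ,Kohn}.

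\section{The Lax pair and the main results}

Let $\vec x=(x,y)$, $\nabla=(\partial_x,\partial_y)$, and let $U=(U^1,U^2)$ depend on $(\vec x,z,t)$. The vector fields
\beq\label{Lax}
L_1=\partial_z+\lambda\partial_x+U_x\cdot\nabla,\qquad L_2=\partial_t+\lambda\partial_y+U_y\cdot\nabla
\eeq
commute if and only if \cite{MS1}
\beq\label{sys}
U_{tx}-U_{zy}+(U_y\cdot\nabla)U_x-(U_x\cdot\nabla)U_y=0.
\eeq
For $U=(\theta_y,-\theta_x)$ the left side of (\ref{sys}) is $(E_y,-E_x)$, where $E$ is the left side of (\ref{heav}). Both equations are understood in the sense of distributions unless stated otherwise.

Put $|k|=|k_1|+|k_2|$, and let $\cB_\rho$ be the Banach algebra of functions
\[
g(\vec x)=\int_{\RR^2}\hat g(k)e^{ik\cdot\vec x}dk,\qquad \|g\|_\rho=\int_{\RR^2}|\hat g(k)|e^{\rho|k|}dk<\infty .
\]
We use the same symbols for spaces of vector functions, with the maximum of the norms of the components. Define
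\[
\cY_\rho=L^1(\RR_z;\cB_\rho),\qquad \cX_\rho=\{U\in C_0(\RR_z;\cB_\rho):\ U_x,U_z\in\cY_\rho\},
\]
the latter with norm $\|U_x\|_{\cY_\rho}+\|U_z\|_{\cY_\rho}$. No analyticity in $z$ is required.

\begin{theorem}\label{T1}
There are absolute constants $c,C>0$ with the following property. Let $\delta>0$ and let $U_0\in\cX_\delta$ be real, with $\eps=\|U_{0x}\|_{\cY_\delta}<c\delta$. Then (\ref{sys}) has a real solution with $U|_{t=0}=U_0$, defined for all $t\in\RR$, such that
\beq\label{class}
\begin{array}{l}
U\in C(\RR_z\times\RR_t;\cB_{\delta/2}),\qquad U_x\in C(\RR_t;\cY_{\delta/2}),\\[2pt]
\|U(z,t)\|_{\delta/2}\to0\ \mbox{ as }|z|\to\infty,\ \mbox{ locally uniformly in }t.
\end{array}
\eeq
It is the only real solution in this class, on any time interval containing $0$, and it is given by the IST formulas (\ref{jost})--(\ref{R}), (\ref{F}), (\ref{U}). Moreover:

(a) $\|U_x(t)\|_{\cY_{\delta/2}}\le C\eps$ and $\|U(z,t)\|_{\delta/2}\le C\|U_{0z}\|_{\cY_\delta}$ for all $z,t$. The map $U_0\mapsto U\in C_b(\RR^2;\cB_{\delta/2})$ is real analytic.

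(b) If $\partial_z^jU_0\in\cX_\delta$ for $j\le n$, then $\partial_z^jU\in C_b(\RR^2;\cB_{\delta/2})$ for $j\le n$. For $n\geq1$ the solution is classical.

(c) If $U_0=(\theta_{0y},-\theta_{0x})$ with $\theta_0$ continuous, then $U=(\theta_y,-\theta_x)$, where $\theta$ solves (\ref{heav}).
\end{theorem}

As always for (\ref{heav}), $U$ determines $\theta$ up to an additive function of $(z,t)$.

To measure the role of analyticity, take a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. Let $\cS_\omega$ be the Fr\'echet space of real functions on $\RR^3$ whose Fourier transform in all three variables satisfies
\[
\sup_{\varkappa\in\RR^3}(1+|\varkappa|)^ne^{\omega(|\varkappa|)}|\partial^\alpha\hat\theta_0(\varkappa)|<\infty\qquad\mbox{for all }n,\alpha .
\]
For $\omega=0$ this is the Schwartz space, and $\omega(r)=r^{1/s}$, $s>1$, gives Gevrey classes. If $\liminf_{r\to\infty}\omega(r)/r>0$, Theorem \ref{T1} applies to a whole neighbourhood of $0$ in $\cS_\omega$. It gives a global solution of (\ref{heav}) whose derivatives in $x,y,z$ of all orders are continuous. The next theorem covers every other weight.

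\begin{theorem}\label{T2}
Suppose that $\liminf_{r\to\infty}\omega(r)/r=0$. Then every $\theta_0$ in a dense $G_\delta$ subset of $\cS_\omega$ has the following properties.

(a) For $\lambda=i$ and $U=(\theta_{0y},-\theta_{0x})$, every $C^2$ solution of $L_1\psi=0$ on a connected open subset of $\RR^3$ is constant.

(b) Let $P$ be any point with $\theta_{0xxx}(P)>0$. There is no neighbourhood $\Omega$ of $P$ and no $T>0$ for which (\ref{heav}) has a real solution on $\Omega\times[0,T)$ whose derivatives in $x,y,z$ of order $\le4$ are continuous.
\end{theorem}

Every nonzero $\theta_0\in\cS_\omega$ has such points $P$, because $\int\theta_{0xxx}dx=0$ and $\theta_{0xxx}\not\equiv0$. Part (b) is local, so no choice of conditions at infinity, or of the meaning of $\partial_x^{-1}$, restores solvability.

\section{IST for analytic potentials}

In this section we prove Theorem \ref{T1}. We set $d=\delta/10$ and $\delta_j=\delta-jd$. The letter $C$ denotes absolute constants, and $c_0>0$ is an absolute constant small enough for the contractions below.

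\subsection{Wiener algebras}

Let $\cM_\rho$ be the Banach algebra of functions of $\xi\in\RR^2$, $\lambda\in\RR$ of the form
\[
f(\xi,\lambda)=\int e^{i(k\cdot\xi+s\lambda)}\hat f(dk,ds),\qquad \|f\|_\rho=\int e^{\rho|k|}|\hat f|(dk,ds)<\infty,
\]
where $\hat f$ is a measure. Its support is called the spectrum of $f$. These functions extend holomorphically in $\xi$ to the strip $|\im\xi_j|<\rho$, where they are bounded by $\|f\|_\rho$. Let $\cA_\rho$ be the closed ideal of those $f$ for which $\hat f$ has a density. The Fourier multipliers
\[
\Pi_\pm={\bf 1}_{\{\pm k_1>0\}},\qquad H_\pm(z,t)={\bf 1}_{\{\pm(s-k_1z-k_2t)>0\}}
\]
are two pairs of complementary projectors of norm one on $\cA_\rho$. The ranges $\cA^\pm(z,t)$ of $H_\pm(z,t)$ are closed subalgebras.

For Section 4 we also need the space $\cN_\rho$ defined by $e^{\rho|k|}\hat f\in L^1(dk_1ds;C_0(\RR_{k_2}))$. By Minkowski's inequality, $\|fg\|_{\cN_\rho}\le\|f\|_{\cN_\rho}\|g\|_\rho$ for $g\in\cM_\rho$.

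\begin{lemma}\label{comp}
Let $\cE$ stand for $\cA$, $\cM$ or $\cN$. Let $f\in\cE_{\rho+d}$, and let $p,q\in\cA_\rho$ be vectors of norm $\le d/4$. Then, leaving the argument $\lambda$ understood,
\[
\|f(\xi+p)\|_{\cE_\rho}\le2\|f\|_{\cE_{\rho+d}},\qquad f(\xi+p)-f(\xi+q)=W\cdot(p-q),
\]
where $W=\int_0^1(\nabla f)(\xi+q+\tau(p-q))d\tau$ satisfies $\|W_1\|_{\cE_\rho}+\|W_2\|_{\cE_\rho}\le 6d^{-1}\|f\|_{\cE_{\rho+d}}$. The map $(f,p)\mapsto f(\xi+p)$ is holomorphic. For $f\in\cM_{\rho+d}$, the functions $f(\xi+p)-f$ and $W-\nabla f$ belong to $\cA_\rho$.
\end{lemma}

\begin{proof}
Expand $f(\xi+p)=\sum_\alpha p^\alpha\partial^\alpha f/\alpha!$ and use $|k^\alpha|e^{-d|k|}\le\alpha!\,d^{-|\alpha|}$. The series for $f(\xi+p)$ and $W_j$ are bounded by $(3/4)^{-2}\|f\|$ and $d^{-1}(3/4)^{-3}\|f\|$. Every term with $\alpha\ne0$ lies in the ideal $\cA_\rho$.
\end{proof}

For $g\in\cY_\rho$ put $g^{[z]}(\xi,\lambda)=g(\xi_1+\lambda z,\xi_2,z)$. This element of $\cM_\rho$ has norm $\|g(z)\|_\rho$ and spectrum in the plane $s=k_1z$. Integration in $z$ produces a density:
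\beq\label{radon}
\Big(\int_a^bg^{[z]}dz\Big)^{\wedge}(k,s)=\frac{\hat g(k,s/k_1)}{|k_1|}\,{\bf 1}_{\{a<s/k_1<b\}} .
\eeq
Call $h(z)$ a {\it source} if $h(z)=g^{[z]}+h_1(z)$ with $g\in\cY_\rho$ and $h_1\in L^1(\RR;\cA_\rho)$. By (\ref{radon}), the Green operators
\[
\cG_0h(z)=\int_{-\infty}^zh\,dz',\qquad \cG_\pm h(z)=\Pi_\mp\int_{-\infty}^zh\,dz'-\Pi_\pm\int_z^\infty h\,dz'
\]
map sources to continuous $\cA_\rho$-valued functions of $z$. These have limits at $z=\pm\infty$, are bounded by $\int\|h\|_\rho dz$, and are primitives of $h$.

Finally, suppose that $f$ and $\lambda f$ both lie in $\cA_\rho$. Since $(\lambda f)^\wedge=i\partial_s\hat f$, we have $\hat f(k,\cdot)\in W^{1,1}(\RR)$ for almost every $k$. So we can define the trace $\tau_{z,t}f\in\cB_\rho$ by
\[
(\tau_{z,t}f)^\wedge(k)=\hat f(k,k_1z+k_2t),\qquad \|\tau_{z,t}f\|_\rho\le\|\lambda f\|_\rho .
\]
It is continuous in $(z,t)$ by dominated convergence. Differentiating the cut-off density in $s$ gives
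\beq\label{jump}
\lambda H_\pm f=H_\pm(\lambda f)\pm i(\tau_{z,t}f)(\xi+\lambda(z,t)).
\eeq

\subsection{Basic eigenfunctions}

Let $u\in\cY_\delta$, possibly complex, with $\eps=\|u\|_{\cY_\delta}\le c_0\delta$, and let $L_1=\partial_z+\lambda\partial_x+u\cdot\nabla$. The linear integral equations for the eigenfunctions in \cite{MS1} lose a derivative at each iteration. We solve instead for the complex characteristics $\vec x=\xi+(\lambda z,0)+p(\xi,\lambda;z)$, which satisfy $p_z=u^{[z]}(\xi+p)$. Three families of them are selected by
\beq\label{jost}
p_0=\cG_0\big[u^{[z]}(\xi+p_0)\big],\qquad p_\pm=\cG_\pm\big[u^{[z]}(\xi+p_\pm)\big].
\eeq
By Lemma \ref{comp} the brackets are sources, and each equation is a contraction, with constant $6\eps/d$, on the ball of radius $2\eps$ of $C_b(\RR;\cA_{\delta_1})$. A second contraction, $m=-p(\xi+m)$, gives the inverse maps
\beq\label{inv}
\id+m_j(z)=(\id+p_j(z))^{-1},\qquad \|m_j(z)\|_{\delta_2}\le4\eps,\qquad j=0,\pm .
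\eeq
Here and below, maps $\id+p$ with $\|p\|\le C\eps$ are injective on slightly narrower strips, since $\nabla p$ is small there.

\begin{prop}\label{P1}
The functions $\psi_j(\vec x,z,\lambda)=\xi+m_j(\xi,\lambda;z)$, with $\xi=\vec x-(\lambda z,0)$, solve $L_1\psi_j=0$ for real $\lambda$, and $\psi_0$ is the Jost eigenfunction. Moreover
\beq\label{supp}
p_\pm(z),\ m_\pm(z)\in\cA^\pm(z,0),
\eeq
so that $\psi_\pm$ extend holomorphically to $\pm\im\lambda>0$. If $u=U_{0x}$ with $U_0\in\cX_\delta$, then
\beq\label{weight}
\lambda p_\pm(z)=U_0^{[z]}+n_\pm(z),\qquad \lambda m_\pm(z)+U_0^{[z]}\in\cA_{\delta_2},
\eeq
where $n_\pm(z)\in\cA_{\delta_1}$ has limits at $z=\pm\infty$ and $\|n_\pm(z)\|_{\delta_1}\le C\|U_{0z}\|_{\cY_\delta}$.
\end{prop}

\begin{proof}
By (\ref{inv}), $\psi_j$ is constant on the characteristics, and $m_0\to0$ as $z\to-\infty$.

Suppose that $p(z')\in\cA^+(z',0)$ for all $z'$. Then $u^{[z']}(\xi+p(z'))$ has spectrum in $s\ge k_1z'$. The operator $\cG_+$ retains only the pairs $(k_1,z')$ with $k_1(z'-z)>0$, and for these $s\ge k_1z$. Thus the iteration for $p_+$ preserves (\ref{supp}). So does the iteration for $m_+$, because $\cA^+$ is an algebra. The lower sign is treated in the same way. In the variables $(\vec x,\lambda)$ the exponentials become $e^{ik\cdot\vec x+i\lambda(s-k_1z)}$, which gives the holomorphic extension. The equation $L_1\psi_\pm=0$ extends with it.

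For (\ref{weight}), Lemma \ref{comp} lets us write
\beq\label{lin}
p_\pm=\cG_\pm u^{[z]}+\cG_\pm[Wp_\pm],\qquad W-(\nabla u)^{[z]}\in\cA_{\delta_1},\qquad\int\|W\|_{\delta_1}dz\le6\eps/d .
\eeq
The identity $\lambda u^{[z]}=\partial_z(U_0^{[z]})-(U_{0z})^{[z]}$ gives
\[
\lambda\cG_\pm u^{[z]}=U_0^{[z]}-\cG_\pm(U_{0z})^{[z]}.
\]
Since $WU_0^{[z]}$ is a source and $\|U_0(z)\|_\delta\le\|U_{0z}\|_{\cY_\delta}$, the linear equation
\[
n_\pm=\cG_\pm\big[-(U_{0z})^{[z]}+WU_0^{[z]}+Wn_\pm\big]
\]
has a solution with the stated bound. Multiplication by $(\lambda+i)^{-1}=-i\int_0^\infty e^{-s+is\lambda}ds$ commutes with $\cG_\pm$ and maps $U_0^{[z]}$ into $\cA_{\delta_1}$. Hence $(U_0^{[z]}+n_\pm)/(\lambda+i)$ and $\lambda p_\pm/(\lambda+i)$ solve the same linear contraction in $C_b(\RR;\cA_{\delta_1})$, and they coincide. The statement on $m_\pm$ follows from $\lambda m_\pm=-(\lambda p_\pm)(\xi+m_\pm)$.
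\end{proof}

\subsection{Spectral data}

Define the scattering vector $\sigma=p_0(+\infty)$ and the functions $a_\pm=p_\pm(-\infty)$. The characteristic that enters at $\xi+a_\pm$ undergoes the total displacement $\sigma(\xi+a_\pm)$. Letting $z\to-\infty$ in (\ref{jost}), we therefore find
\beq\label{shift}
a_\pm=-\Pi_\pm\big[\sigma(\xi+a_\pm)\big].
\eeq
This is a contraction in $\cA_{\delta_2}$, so $\sigma$ determines $a_\pm$. The data ${\cal K}_\pm$ of \cite{MS1} are the maps $(\id+a_\pm)^{-1}$. The RH data $\cR=\id+R=(\id+a_+)^{-1}\circ(\id+a_-)$ are obtained from one more contraction:
\beq\label{R}
R=a_--a_+(\xi+R),\qquad \|R\|_{\delta_2}\le6\eps .
\eeq

\begin{prop}\label{P2}
For every $z$,
\beq\label{RH}
m_+-m_-=R(\xi+m_-).
\eeq
If $u=U_{0x}$ with $U_0\in\cX_\delta$, then $\lambda R\in\cA_{\delta_2}$ and $\|\lambda R\|_{\delta_2}\le C\|U_{0z}\|_{\cY_\delta}$.
\end{prop}

\begin{proof}
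The curves $(\id+p_-(z))(\xi)$ and $(\id+p_+(z))(\cR(\xi))$ solve the same differential equation and have the same limit at $z=-\infty$. The Lipschitz constant of that equation is integrable in $z$, so the curves coincide. By (\ref{inv}) this means $\id+m_+=\cR\circ(\id+m_-)$, which is (\ref{RH}). Next, (\ref{weight}) gives $\lambda a_\pm=n_\pm(-\infty)\in\cA_{\delta_1}$, and $\lambda R=\lambda a_--(\lambda a_+)(\xi+R)$.
\end{proof}

\subsection{Inverse problem}

For each $(z,t)\in\RR^2$ we look for $m_\pm\in\cA^\pm(z,t)$ satisfying (\ref{RH}). Equivalently,
\beq\label{F}
m_\pm=\pm H_\pm(z,t)F,\qquad F=R\big(\xi-H_-(z,t)F\big).
\eeq
By Lemma \ref{comp} this is a contraction on the ball of radius $d/4$ of $\cA_{\delta_3}$, {\it with a constant independent of $z$ and $t$}. This uniformity is the source of global existence. The solution $F(z,t)$ has norm $\le12\eps$. It is continuous in $(z,t)$, because $H_-(z,t)$ is strongly continuous.

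For $t=0$, uniqueness shows that (\ref{F}) returns the functions $m_\pm$ of (\ref{inv}). Since $u=-(\nabla\psi_+)^{-1}(\partial_z+\lambda\partial_x)\psi_+$, we have solved the inverse scattering problem:
\beq\label{inj}
\mbox{\it on the ball }\|u\|_{\cY_\delta}\le c_0\delta,\mbox{\it\ the scattering vector }\sigma\mbox{\it\ determines }u.
\eeq

Now let $u=U_{0x}$ with $U_0\in\cX_\delta$. Then $\lambda F=(\lambda R)(\xi+m_-)$ is bounded and continuous in $(z,t)$ with values in $\cA_{\delta_3}$, and we can define
\beq\label{U}
U(\cdot,z,t)=-i\,\tau_{z,t}F(z,t).
\eeq

\begin{prop}\label{P3}
The function (\ref{U}) solves (\ref{sys}), equals $U_0$ at $t=0$, belongs to the class (\ref{class}) and obeys the bounds of Theorem \ref{T1}(a). It is real if $U_0$ is real.
\end{prop}

\begin{proof}
{\it The Lax equations.} The substitution $\xi=\vec x-\lambda(z,t)$ is an isometry of $\cA_\rho$. It turns $H_\pm(z,t)$ into the fixed projectors $H_\pm(0,0)$, with ranges $\cA^\pm$. Denote the images of $m_\pm$ and $R$ by $\mu_\pm$ and $R_{z,t}$. Then
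\[
\mu_\pm=\pm H_\pm(0,0)\big[R_{z,t}(\vec x+\mu_-)\big].
\]
Since $\lambda R\in\cA_{\delta_2}$, the map $(z,t)\mapsto R_{z,t}$ is $C^1$ with values in $\cA_{\delta_3}$. By the implicit function theorem, $\mu_\pm$ are $C^1$ with values in $\cA_{\delta_4}$. By (\ref{jump}),
\beq\label{exp}
\lambda\mu_\pm=-U+\nu_\pm,\qquad \nu_\pm\in\cA^\pm,
\eeq
and $\nu_\pm$ is continuous in $(z,t)$. The Riemann--Lebesgue lemma shows that $\lambda\mu_\pm\to-U$ as $\lambda\to\infty$, locally uniformly and together with the derivatives in $x,y$. Comparison with (\ref{weight}) gives $U|_{t=0}=U_0$.

Put $\pi_\pm=\vec x-\lambda(z,t)+\mu_\pm$, so that $\pi_+=\cR(\pi_-)$, and define $L_1,L_2$ by (\ref{Lax}). By (\ref{exp}),
\beq\label{Lpi}
\begin{array}{l}
L_1\pi_\pm=\partial_z\mu_\pm+\partial_x\nu_\pm+(U_x\cdot\nabla)\mu_\pm,\\[2pt]
L_2\pi_\pm=\partial_t\mu_\pm+\partial_y\nu_\pm+(U_y\cdot\nabla)\mu_\pm .
\end{array}
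\eeq
Hence $g_\pm=L_j\pi_\pm$ lies in $\cA^\pm\cap\cA_{\delta_5}$. The chain rule gives $g_+-g_-=(\nabla R)(\pi_-)g_-$, and projecting we get $\|g_-\|_{\delta_5}\le C\eps d^{-1}\|g_-\|_{\delta_5}$. So $g_\pm=0$. Eliminating $\nu_+$ from (\ref{Lpi}),
\[
\partial_y\big(\partial_z\mu_++(U_x\cdot\nabla)\mu_+\big)=\partial_x\big(\partial_t\mu_++(U_y\cdot\nabla)\mu_+\big).
\]
Multiply by $\lambda$ and let $\lambda\to\infty$ in the sense of distributions. The limit is (\ref{sys}).

{\it The bounds.} Continuity of $U$ and the bound on $\|U\|$ follow from the trace estimate. To control $U_x$, let $r=|\hat R_1|+|\hat R_2|$ and consider the majorant equation
\[
F^\#=\sum_\alpha\frac1{\alpha!}\,(|k^\alpha|r)*(F^\#)^{*|\alpha|},
\]
where $*$ is convolution in $(k,s)$. It does not involve $z$ or $t$. The estimates of Lemma \ref{comp} show that its iteration from $0$ converges to some $F^\#\geq0$ with $\int F^\#e^{\delta_3|k|}dk\,ds\le C\eps$. Placing the $s$-derivative on $r$ shows that $e^{\delta_3|k|}\partial_sF^\#$ is integrable too. By induction, its iterates dominate those of (\ref{F}), so $|\hat F_j(z,t)|\le F^\#$. Both sides are continuous in $s$ for almost every $k$, and therefore
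\beq\label{major}
|\hat U^j(k,z,t)|\le F^\#(k,k_1z+k_2t).
\eeq
Multiply by $|k_1|e^{\delta_3|k|}$ and integrate in $(k,z)$. The substitution $s=k_1z+k_2t$ gives $\|U_x(t)\|_{\cY_{\delta_3}}\le C\eps$. This weighted majorant is continuous in $t$ with values in $L^1(dk\,dz)$, so generalized dominated convergence gives $U_x\in C(\RR;\cY_{\delta/2})$. The decay as $|z|\to\infty$ also follows from (\ref{major}), since $F^\#(k,s)\to0$ as $|s|\to\infty$ and $e^{\delta_3|k|}\sup_sF^\#$ is integrable.

{\it Reality.} The conjugation $\bar f(\xi,\lambda)=\overline{f(\bar\xi,\lambda)}$ reflects spectra. For real $u$ it gives $\bar p_+=p_-$, and hence $\bar\cR=\cR^{-1}$. Then $(\bar m_-,\bar m_+)$ solves the same RH problem as $(m_+,m_-)$. So $\bar m_+=m_-$, and $U$ is real by (\ref{exp}).
\end{proof}

\subsection{$t$-evolution of the spectral data and uniqueness}

Let $V$ be any real solution of (\ref{sys}) in the class (\ref{class}), on a time interval containing $0$. Assume first that $\|V_x(t)\|_{\cY_{\delta/2}}\le c_0\delta/2$, so that the direct problem applies at each time with $\delta/2$ in place of $\delta$. Then
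\beq\label{evol}
\sigma(\xi,\lambda,t)=\sigma(\xi-(0,\lambda t),\lambda,0),
\eeq
as predicted in \cite{MS1}.

To prove this, fix a real $\lambda$ and form $L_1,L_2$ with $V$. Their coefficients are continuous, with all derivatives in $x,y$ bounded locally uniformly in $(z,t)$. If we mollify them in $(z,t)$, the commutator of the mollified fields tends to zero locally uniformly, by (\ref{sys}). Hence the flows of $L_1$ and $L_2$ commute. The flow of $L_2$ thus carries each characteristic of $L_1$ at time $0$ to a characteristic at time $t$. As $z\to\pm\infty$ this flow tends uniformly to the translation by $(0,\lambda t)$. Comparing the two ends of the characteristics gives (\ref{evol}).

Choose $c$ so small that the solution of Proposition \ref{P3} satisfies $\|U_x(t)\|_{\cY_{\delta/2}}\le c_0\delta/4$. Suppose that $V|_{t=0}=U_0$. As long as $V$ obeys the smallness assumption, (\ref{evol}) shows that $U$ and $V$ have the same scattering vector. By (\ref{inj}) we get $V_x=U_x$, and so $V=U$, because elements of $\cB_{\delta/2}$ vanish at infinity. Since $V_x$ is continuous with values in $\cY_{\delta/2}$, the smallness assumption persists beyond any time up to which $V=U$. This proves uniqueness in the whole class.

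All the fixed points above come from uniform contractions that depend holomorphically on the complex datum $U_0\in\cX_\delta$. Hence $U_0\mapsto U$ is analytic, which completes (a).

Under the hypothesis of (b), the curve $b\mapsto U_0(\cdot,z+b)$ is $C^n$ in $\cX_\delta$. By uniqueness its image is $b\mapsto U(\cdot,z+b,t)$, which is therefore $C^n$ in $C_b(\RR^2;\cB_{\delta/2})$. For $n\ge1$ the term $U_{zy}$ is continuous, and so is $U_{tx}$, by (\ref{sys}). This proves (b).

\subsection{The heavenly reduction}

Suppose that $\nabla\cdot U_0=0$. By Liouville's formula, $\det(I+\nabla p_\pm(z))-1$ does not depend on $z$. By (\ref{supp}) it lies in $\cA^\pm(z,0)$ for every $z$. Its spectrum is therefore contained in the null set $k_1=0$, and it vanishes. It follows that $\det\nabla\cR=1$, and so
\[
\det(I+\nabla\mu_+)-1=\det(I+\nabla\mu_-)-1\in\cA^+\cap\cA^-=\{0\}.
\]
Multiplying by $\lambda$ and letting $\lambda\to\infty$, we obtain $\nabla\cdot U=0$ for all $t$. Thus $U=(\theta_y,-\theta_x)$, with
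\[
\theta=\theta_0(0,0,z)+\int_0^1(yU^1-xU^2)(\tau\vec x,z,t)\,d\tau .
\]
The left side of (\ref{heav}) is $E=-U^2_t-U^1_z+\det\nabla U$, and $\nabla E=0$ by (\ref{sys}). After integration against a test function of $(z,t)$, $E$ belongs to $\cB_0$ and so vanishes at infinity. Hence $E=0$, and Theorem \ref{T1} is proved.

\section{Longtime behaviour}

For $v\in\RR$, let $H^v$ be the multiplier ${\bf 1}_{\{k_1v+k_2>0\}}$, and let $F^v$ be the small solution of $F^v=R(\xi-H^vF^v)$. This is a nonlinear RH problem along the lines of direction $(v,1)$ in the $\xi$-plane, the one found formally in \cite{MS2}.

\begin{theorem}\label{T3}
In Theorem \ref{T1}, assume also that $e^{\delta|k|}k_1\hat U_0(k,z)$ has finite norm $\kappa$ in $L^1(dk_1dz;C_0(\RR_{k_2}))$. Then $|U|\le C\kappa/|t|$ everywhere. For each $v\in\RR$, as $t\to+\infty$ and uniformly in $x,y$,
\[
U(x,y,vt,t)=\frac1t\,{\cal U}\Big(x-vy,\frac yt,v\Big)+o\Big(\frac1t\Big),
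\]
where
\[
{\cal U}(\tilde x,\lambda,v)=-i\int_{\RR^2}\hat F^v(k_1,-vk_1,s)\,e^{i(k_1\tilde x+s\lambda)}dk_1ds .
\]
\end{theorem}

\begin{proof}
By (\ref{radon}), $\cG_\pm u^{[z]}$ has norm $\le C\kappa$ in $\cN_{\delta_1}$. The Neumann series of (\ref{lin}) gives the same bound for $p_\pm$, and hence for $a_\pm$. Lemma \ref{comp}, applied to (\ref{R}) and (\ref{F}), then bounds $R$ in $\cN_{\delta_2}$, and $F(z,t)$ and $F^v$ in $\cN_{\delta_3}$, by $C\kappa$.

Let $f\in\cN_0$ with $f,\lambda f\in\cA_0$, and let $t\ne0$. Replacing the variable $k_2$ by $s=k_1z+k_2t$, we get
\beq\label{tr}
|t|\,\tau_{z,t}f(\vec x)=\int\hat f\Big(k_1,\frac{s-k_1z}t,s\Big)e^{ik_1(x-yz/t)+isy/t}dk_1ds .
\eeq
The version of $\hat f$ continuous in $s$ and the version continuous in $k_2$ agree almost everywhere. So (\ref{tr}) holds for almost every $z$, and then for all $z$, since both sides are continuous. Its right side is bounded by $\|f\|_{\cN_0}$, and $f=F(z,t)$ gives the decay estimate.

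As $t\to+\infty$, $H_-(vt,t)\to H^v$ strongly on $\cA_{\delta_3}$. The contraction is uniform, so $F(vt,t)\to F^v$ in $\cA_{\delta_3}$. By Lemma \ref{comp} with $\cE=\cN$, the convergence also holds in $\cN_{\delta_3}$. We may therefore replace $\hat F(vt,t)$ by $\hat F^v$ in the right side of (\ref{tr}), with a uniform error $o(1)$. Finally $\hat F^v(k_1,s/t-vk_1,s)\to\hat F^v(k_1,-vk_1,s)$ in $L^1(dk_1ds)$, by dominated convergence.
\end{proof}

\section{Nonanalytic potentials}

We now prove Theorem \ref{T2}. Throughout, $\lambda=i$ and $X=(x,y,z)$. For a smooth real function $\theta_0$ we write
\[
L=L[\theta_0]=\partial_z+(i+\theta_{0xy})\partial_x-\theta_{0xx}\partial_y .
\]
This vector field is divergence free, and
\beq\label{levi}
[L,\bar L]=2i\,(\theta_{0xxy}\partial_x-\theta_{0xxx}\partial_y).
\eeq

\subsection{A necessary condition for solvability}

\begin{lemma}\label{nec}
Suppose that $\theta_{0xxx}(P)>0$ and that (\ref{heav}) has a local solution as in Theorem \ref{T2}(b). Then there are a ball $B$ centred at $P$ and a constant $C_*$ such that
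\beq\label{bil}
\Big|\int g\,Lf\,dX\Big|\le C_*\|Lf\|_{H^1}\|Lg\|_{H^1}\qquad\mbox{for all }f,g\in C_c^\infty(B).
\eeq
\end{lemma}

The proof uses three known results.

\smallskip\noindent
(i) A Lipschitz, formally integrable almost complex structure has local holomorphic coordinates. They are $C^1$, with second derivatives in bmo \cite[Theorem 1.1, Proposition 5.2]{HT}.

\smallskip\noindent
(ii) Let $q$ be continuous on a complex manifold, with $i\partial\bar\partial q\ge\gamma$ for a continuous positive form $\gamma$. Then there is a smooth $\tilde q$ with $|\tilde q-q|\le1$ and $i\partial\bar\partial\tilde q\ge\gamma/2$ (Richberg; see \cite[I.5.21]{De}).

\smallskip\noindent
(iii) Let a complex surface have a smooth plurisubharmonic exhaustion, and let $\tilde q$ be smooth and strictly plurisubharmonic. Use the $L^2$ norms with metric $i\partial\bar\partial\tilde q$ and weight $e^{-\tilde q}$. Then every $\bar\partial$-closed $(2,1)$-form $\eta$ of finite norm equals $\bar\partial v$ for some $v$ with $\|v\|\le\|\eta\|$ (\cite{Ho2}, \cite[VIII.6.1]{De}).

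\begin{proof}
{\it Step 1: a complex structure.} By (\ref{sys}), the coefficients of $L_1$ are $C^1$ in all four variables. Let $\Phi_t$ be the local flow in $X$ of the time-dependent field $U_y\cdot\nabla$, with $\Phi_0=\id$. It preserves volume and is $C^2$ in $X$, and its Jacobian matrix is $C^1$ in $(X,t)$. Hence
\[
K_1=\Phi_t^*L_1,\qquad K_2=\partial_t+i\,\Phi_t^*\partial_y
\]
are divergence free and have $C^1$ coefficients up to $t=0$, where $K_1=L$. They commute, since
\[
[K_2,K_1]=\Phi_t^*\big(\partial_tL_1+[U_y\cdot\nabla+i\partial_y,L_1]\big)=0 .
\]
Together with their conjugates they form a frame. By (i), they span the $(0,1)$ vectors of a complex structure on $t>0$.

{\it Step 2: a pseudoconvex domain.} The complex Hessian of a real $C^2$ function $q$, on a constant combination $K$ of $K_1$ and $K_2$, is
\[
\cL q(K)=\bar KKq-[\bar K,K]^{0,1}q .
\]
It is continuous up to $t=0$. We have $K_1t=0$ and $K_2t=1$. At $t=0$ we also have $\partial_x^{0,1}=K_1/2i$ and $\partial_y^{0,1}=K_2/2i$, so (\ref{levi}) gives $\cL(-t)(K_1)=\theta_{0xxx}$, which is positive at $P$. It follows that $\varrho=e^{-At}-1$ is strictly plurisubharmonic near $(P,0)$ for large $A$. So is $q=|X-P|^2+t^2$, because $dq$ vanishes at $(P,0)$. For small $r$, the domain $D=\{t>0,\ q<r^2\}$ therefore has the strictly plurisubharmonic exhaustion $-\log(-\varrho)-\log(r^2-q)$, which can be smoothed by (ii).

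Apply (ii) to $q$, and then (iii). The weight is bounded above and below. The norm of a $(2,0)$-form does not depend on the metric, and that of a $(2,1)$-form decreases when the metric increases. So the conclusion of (iii) holds, up to a constant, in the ordinary $L^2$ norms on $D$.

Let $\Sigma={\rm vol}(K_1,K_2,\cdot,\cdot)$, a nowhere vanishing closed $(2,0)$-form. Every $(2,1)$-form is the contraction of ${\rm vol}$ with a field $\eta_2K_1-\eta_1K_2$. It is closed when $K_1\eta_2=K_2\eta_1$, and it equals $\bar\partial(v\Sigma)$ when $\eta_j=K_jv$. We conclude that
\beq\label{dbar}
\eta_j\in L^2(D),\ \ K_1\eta_2=K_2\eta_1\quad\Longrightarrow\quad\eta_j=K_jv,\ \ \|v\|_{L^2}\le C_1\|\eta\|_{L^2}.
\eeq

{\it Step 3: duality.} Let $B=B(P,r/2)$. Fix a smooth cutoff $\zeta_0(t)$, equal to $1$ near $0$ and vanishing for $t\ge r/2$, and put $\tilde f=\zeta_0f$, $\tilde g=\zeta_0g$. Write
\[
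{\bf K}h=(K_1h,K_2h),\qquad \langle\alpha,\eta\rangle=\int_D(\alpha_1\eta_2-\alpha_2\eta_1).
\]
We claim that
\beq\label{dist}
\inf_{h\in C_c^\infty(D)}\|{\bf K}(\tilde f-h)\|_{L^2}\le C_2\|Lf\|_{H^1}.
\eeq
By the Hahn--Banach theorem, the left side is the supremum of $|\langle{\bf K}\tilde f,\eta\rangle|$ over all $\eta$ of norm $\le1$ with $K_1\eta_2=K_2\eta_1$. For such $\eta$, write $\eta={\bf K}v$ by (\ref{dbar}). Put $\beta=\zeta_0Lf$ and $\alpha=(K_1\tilde f-\beta,K_2\tilde f)$. Then $K_2\alpha_1-K_1\alpha_2=-K_2\beta$, and integration by parts gives
\[
\langle\alpha,{\bf K}v\rangle=\int_Dv\,K_2\beta .
\]
There is no boundary term. Indeed, a cutoff in $t$ at scale $t_0$ is annihilated by $K_1$, and $\alpha_1=O(t)$, so the error is $O(\int_{t<t_0}|v|)$. Hence $|\langle{\bf K}\tilde f,\eta\rangle|\le\|\beta\|_{L^2}+C_1\|K_2\beta\|_{L^2}$, which proves (\ref{dist}).

Finally, for any $h,h'\in C_c^\infty(D)$, integration by parts and $[K_1,K_2]=0$ give
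\[
\int g\,Lf\,dX=-\langle{\bf K}(\tilde f-h),{\bf K}(\tilde g-h')\rangle .
\]
The Cauchy--Schwarz inequality and (\ref{dist}), applied to $f$ and to $g$, yield (\ref{bil}).
\end{proof}

\subsection{Generic obstruction}

For $P\in\RR^3$ and a positive integer $n$, define two subsets of $\cS_\omega$:
\begin{itemize}
\item $E(P,n)$ consists of the $\theta_0$ for which (\ref{bil}) holds with $B=B(P,1/n)$ and $C_*=n$;
\item $E'(P,n)$ consists of the $\theta_0$ for which $L\psi=0$ has a solution on $B(P,1/n)$ with $\|\psi\|_{C^{1,1}}\le n$ and $|\psi_x(P)|\ge1/n$.
\end{itemize}
Both are closed, the second by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{meagre}
If $\liminf_{r\to\infty}\omega(r)/r=0$, then $E(P,n)$ and $E'(P,n)$ have empty interior.
\end{lemma}

\begin{proof}
Take $P=0$, and suppose that one of the two sets has an interior point $\theta_0$. Functions with compactly supported Fourier transform are dense in $\cS_\omega$. So we may assume that $\theta_0$ is real analytic and that $\theta_{0xxx}(0)\ne0$.

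{\it A peak function.} The Cauchy--Kovalevskaya theorem gives solutions $\zeta,w_0$ of $L\psi=0$ near $0$ with $\zeta=x$ and $w_0=y$ on $z=0$. Their linear parts are $x-(i+\theta_{0xy}(0))z$ and the real function $\ell=y+\theta_{0xx}(0)z$. For some real $b_0$ and complex $b_1,b_2,b_3$ we can therefore write
\[
\im w_0=b_0|\zeta|^2+\im(b_1\zeta^2+b_2\zeta w_0+b_3w_0^2)+O(|X|^3).
\]
Applying $L\bar L$ at $0$ and using (\ref{levi}), we find $4b_0=-\theta_{0xxx}(0)\ne0$. With $\varsigma={\rm sign}\,b_0$, set
\[
w=\varsigma\,(w_0-b_1\zeta^2-b_2\zeta w_0-b_3w_0^2)+iw_0^2 .
\]
Then $Lw=0$ and $w=\varsigma\ell+Q(X)+O(|X|^3)$, where $Q$ is a quadratic form with positive definite imaginary part. Choose a cutoff $\chi$, equal to $1$ near $0$ and supported in $B(0,1/n)$, so that $\im w\ge b|X|^2$ on its support for some $b>0$. Then $\im w\ge\gamma$ on the support of $d\chi$, for some $\gamma>0$.

{\it The perturbation.} Let $a\in\cS_\omega$ have compactly supported Fourier transform and $a_x(0)=1$. Put
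\[
\phi_N=a(X)\cos N\ell,\qquad \eps_N=e^{-\gamma N/4}.
\]
Each seminorm of $\phi_N$ is $O(N^je^{\omega(C_0N)})$ for some $j$, with $C_0$ fixed. By the hypothesis on $\omega$, $\eps_N\phi_N\to0$ in $\cS_\omega$ along a sequence $N\to\infty$. Along this sequence, $\theta_0+\eps_N\phi_N$ eventually belongs to the set under consideration. Its vector field is $L_N=L+\eps_NV_N$, where
\[
V_N=\phi_{Nxy}\partial_x-\phi_{Nxx}\partial_y=-Na_x\sin(N\ell)\,\partial_x+O(1)\cdot\nabla .
\]
Define $I_N(\psi)=\int\chi^2e^{iNw}V_N\psi\,dX$. We have $-\sin(N\ell)e^{i\varsigma N\ell}=\varsigma(1-e^{2i\varsigma N\ell})/2i$. Rescale $X$ by $N^{-1/2}$, and apply dominated convergence to the first term and the Riemann--Lebesgue lemma to the second. This gives
\beq\label{IN}
N^{1/2}I_N(\psi)=\frac{\varsigma}{2i}\,\psi_x(0)\int_{\RR^3}e^{iQ}dX+o(1),
\eeq
uniformly for $\psi$ bounded in $C^{1,1}$. The Gaussian integral is not zero.

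{\it The set $E'$.} Let $\psi_N$ be the solution of $L_N\psi_N=0$ provided by the definition. Since $L$ is divergence free and $Lw=0$,
\[
\eps_NI_N(\psi_N)=-\int\chi^2e^{iNw}L\psi_N\,dX=\int\psi_Ne^{iNw}L(\chi^2)\,dX=O(e^{-\gamma N}).
\]
By (\ref{IN}), the left side has modulus at least a constant times $N^{-1/2}e^{-\gamma N/4}$. This is a contradiction.

{\it The set $E$.} Take $g=\chi e^{iNw/2}$ and $f=\zeta g$. Since $L_N$ is divergence free and $L\zeta=0$,
\[
\int g\,L_Nf\,dX=\frac12\int g^2L_N\zeta\,dX=\frac12\,\eps_NI_N(\zeta).
\]
As $\zeta_x(0)=1$, this has modulus at least a constant times $\eps_NN^{-1/2}$. On the other hand,
\[
\|L_Nf\|_{H^1}+\|L_Ng\|_{H^1}=O(Ne^{-\gamma N/2}+N^3\eps_N)=O(N^3\eps_N).
\]
Then (\ref{bil}) gives $\eps_NN^{-1/2}=O(N^6\eps_N^2)$, which is again a contradiction.
\end{proof}

To prove Theorem \ref{T2}, remove from $\cS_\omega$ the closed nowhere dense sets $E(P,n)$, $E'(P,n)$ and $\{\theta_{0xxx}(P)=0\}$, for all rational $P$ and all $n$. By Baire's theorem, what remains is a dense $G_\delta$. Let $\theta_0$ belong to it.

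If $\psi$ is a local $C^2$ solution of $L\psi=0$, then $\psi_x$ vanishes at all rational points, since otherwise $\theta_0$ would lie in some $E'(P,n)$. So $\psi_x\equiv0$. Differentiating the equation in $x$ gives $\theta_{0xxx}\psi_y=0$, whence $\psi_y\equiv0$ and then $\psi_z\equiv0$. This is (a).

If a solution as in (b) existed, Lemma \ref{nec} would put $\theta_0$ in $E(P',n)$ for some rational $P'$ near $P$ and some $n$. This proves (b).

\subsection{Remarks}

The proof of Lemma \ref{meagre} uses only two features of $\cS_\omega$: the density of functions analytic near $P$, and the subexponential size of $\phi_N$. Theorem \ref{T2} therefore also holds in the space of smooth functions supported in a given closed ball, with (a) restricted to open subsets of that ball. This is the class of data in which the Pavlov equation is globally solvable for small norm \cite{GSW}.

Theorem \ref{T2} concerns generic data, and does not exclude special nonanalytic data for which a solution exists. Theorem \ref{T1} does not address large analytic data, nor the $t$-derivatives of the solution beyond those that appear in the equation.

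\end{document}
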